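\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\cinf}{c_{\infty}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\av}{av}

\title{Tight Bounds for Catching a Fast Robber \\ on Chordal Graphs and Hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\cinf(G)$ be the least number of cops that can capture a robber who may run along any cop-free path of $G$ in a single turn.
Mehrabian constructed $n$-vertex chordal graphs with $\cinf(G)=\Omega(n/\log n)$ and asked whether $\Omega(n)$ is possible.
We show that it is not, and that $n/\log n$ is the right order:
the maximum of $\cinf(G)$ over connected $n$-vertex chordal graphs lies between $(\ln 2-o(1))n/\ln n$ and $(2+o(1))n/\ln n$.
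He also asked for the cop number of the $m$-hypercube, which he had determined up to a factor $O(\sqrt m)$;
Kinnersley and Townsend reduced this factor to $O(\log m)$.
We prove that the cop number is $(1+o(1))2^m/m$, so it is asymptotically equal to the domination number.
More generally, the Cartesian product of $m$ copies of $K_k$ requires at least $(1-o(1))k^m/((k-1)m)$ cops as $m\to\infty$, uniformly in $k$,
and this is asymptotically exact for every fixed prime power $k$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the game of \emph{Cops and Robber}, a team of cops pursues one robber in a graph $G$, and each side always sees the other.
The cops select their starting vertices, not necessarily distinct, and then the robber selects hers.
In every round each cop moves along at most one edge, after which the robber may move.
The cops win if one of them ever stands on the robber's vertex.
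In the original game, due to Nowakowski and Winkler~\cite{NW} and Quilliot~\cite{Quilliot}, the robber also moves along at most one edge.
Here she has unbounded speed, and may follow any path that contains no cop.
The least number of cops that can force a win is the \emph{cop number} $\cinf(G)$.

The study of fast robbers was begun by Fomin, Golovach, Kratochv\'{\i}l, Nisse, and Suchan~\cite{FGKNS}.
Frieze, Krivelevich, and Loh~\cite{FKL} showed that a connected graph with $n$ vertices can have $\cinf(G)=\Omega(n)$.
Mehrabian~\cite{source} (see also~\cite{expander,chordal}) considered interval graphs, chordal graphs, planar graphs, and products of complete graphs.
Two of these classes are now well understood.
On interval graphs $\cinf$ can be computed in polynomial time, as shown by Dereniowski, Gaven\v{c}iak, and Kratochv\'{\i}l~\cite{DGK},
and on planar graphs it has the same order as the treewidth~\cite{source,AM}.
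This paper is about the other two, which are the subject of Problems~2 and~4 in~\cite{source}.

For chordal graphs, Mehrabian gave examples with $\cinf(G)=\Omega(n/\log n)$ and asked whether the cop number can be linear in $n$.
We know of no earlier sublinear upper bound.
In Section~\ref{sec:chordal} we answer the question in the negative and find the order of the extremal function.
We prove that
$$(\ln 2-o(1))\frac{n}{\ln n}\ \leq\ \max_G \cinf(G)\ \leq\ (2+o(1))\frac{n}{\ln n},$$
where $G$ ranges over the connected chordal graphs with $n$ vertices.
The main point is the upper bound. The lower bound gains a factor of three on the construction in~\cite{source}.

For the $m$-hypercube $\mathcal H_m$, Mehrabian proved that $\cinf(\mathcal H_m)$ is $\Omega(2^m/m^{3/2})$, by means of treewidth, and $O(2^m/m)$, by placing the cops on a dominating set.
The best published lower bound that we know of is $2^{m-3}/(m\ln m)$, due to Kinnersley and Townsend~\cite{KT}.
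In Section~\ref{sec:hypercube} we show that
$$\cinf(\mathcal H_m)=(1+o(1))\frac{2^m}{m}.$$
Thus capturing the robber eventually takes asymptotically as many cops as capturing her in the first move.
In fact, if $G$ is the Cartesian product of $m$ copies of $K_k$ and $n=k^m$, then we prove
$$\cinf(G)\geq\left(1-O\left(\frac{\ln m}{m^{1/5}}\right)\right)\frac{n}{m(k-1)+1},$$
with an absolute implied constant.
For every $k$, this improves the bound $\Omega(n/(km^{3/2}))$ of~\cite{source} by a factor of order $\sqrt m$.
Section~\ref{sec:open} lists the questions that remain.

\subsection{Preliminaries and notation}

The graph $G=(V,E)$ is finite, simple and connected, and $n=|V|$.
We write $N(v)$ for the set of neighbours of $v$, and $\Nb(v)=N(v)\cup\{v\}$.
For $A\subseteq V$, let $\Nb(A)=\bigcup_{v\in A}\Nb(v)$ and $\partial A=\Nb(A)\setminus A$.
For a function $f:V\to\mathbb R$ we put
$$f(A)=\sum_{v\in A}f(v),\qquad \av(f)=\frac{f(V)}{n}.$$

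A \emph{placement} is a function $C$ that gives the number of cops on each vertex.
A set $S\subseteq V$ is \emph{blockable} from $C$ if the cops can occupy all of $S$ in one move.
Equivalently, one can assign distinct cops to the vertices $u\in S$ so that the cop assigned to $u$ stands in $\Nb(u)$.
We count it as a move of the cops when all of them stay still.

\section{Chordal Graphs}
\label{sec:chordal}

A graph is \emph{chordal} if each of its cycles of length at least four has a chord.
In this section we show that the largest cop number of a connected chordal graph with $n$ vertices is $\Theta(n/\log n)$.
We begin with the upper bound.

We need some standard facts (see~\cite[Section~12.3]{Diestel} and~\cite{GRE}).
A chordal graph $G$ has a tree decomposition $(T,W)$ in which every bag $W_t$ is a nonempty clique,
and some node $r$ has the property that every component of $G-W_r$ has at most $n/2$ vertices.
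Root $T$ at $r$.
For $v\in V$, let $\tau(v)$ be the node closest to $r$ whose bag contains $v$.
For a node $t\neq r$ with parent $t'$, let $S_t=W_t\cap W_{t'}$, and let $V_t$ be the set of vertices $v$ such that $\tau(v)$ is $t$ or a descendant of $t$.
The set $S_t$ is nonempty because $G$ is connected, and $\tau(x)$ is a proper ancestor of $t$ for every $x\in S_t$. Moreover,
\begin{equation}
\label{eq:separate}
V_t\cap(S_t\cup W_r)=\emptyset\qquad\text{and}\qquad \partial V_t\subseteq S_t.
\end{equation}

The cops will stand so that, wherever the robber starts, they can occupy a set $S_t$ that separates her from the root.
Placing cops at random and then matching them to a set around the robber is a method used in~\cite{FKL,LP,SS}.
Here the density of cops has to vary over the graph, and it is given by weights that are computed from the root downwards.

\begin{lemma}
\label{lem:placement}
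Every connected chordal graph $G$ has a placement of at most $(2+o(1))n/\ln n$ cops such that each vertex $v$ satisfies at least one of the following.
\begin{itemize}
\item[(i)] There is a cop in $\Nb(v)$.
\item[(ii)] There is a blockable set $S$ with $|S|\leq n/\ln^2 n$ such that $v$ lies in a component of $G-S$ with at most $n/2$ vertices.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Put
$$\theta_0=\ln^2 n,\qquad \theta_1=\frac{\sqrt n}{\ln n},\qquad \delta=\frac1{\ln n}.$$
Define positive numbers $\ell_t$ for the nodes of $T$, and positive weights $\omega(v)$ for the vertices of $G$, by
$$\ell_r=\theta_1,\qquad \ell_t=\min\{\ell_{t'},\,\omega(S_t)\},\qquad \omega(v)=\frac{1}{\ell_{\tau(v)}},$$
where $t'$ is the parent of $t\neq r$.
The recursion is well defined, since the weights on $S_t$ are determined at proper ancestors of $t$.
The numbers $\ell_t$ do not increase away from the root, so $\omega(v)\geq1/\theta_1$ for all $v$, with equality on $W_r$.
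For $v\notin W_r$ we have
\begin{equation}
\label{eq:weights}
S_{\tau(v)}\subseteq N(v),\qquad \omega(S_{\tau(v)})\geq\frac1{\omega(v)},\qquad \omega(x)\leq\omega(v)\ \text{ for } x\in S_{\tau(v)}.
\end{equation}
The first of these holds because the bag $W_{\tau(v)}$ is a clique.

For $\theta>0$ let $H_\theta=\{v:\omega(v)\leq1/\theta\}$. Then
$$\int_{\theta_0}^{\theta_1}\omega(H_\theta)\,d\theta\ \leq\ \sum_{v\in V}\int_0^{1/\omega(v)}\omega(v)\,d\theta\ =\ n.$$
Hence there is a $\theta\in[\theta_0,\theta_1]$ with $\theta\,\omega(H_\theta)\leq n/\ln(\theta_1/\theta_0)$.
Fix this $\theta$ and write $H=H_\theta$. We will find a placement $C$ with
\begin{equation}
\label{eq:supply}
C(\Nb(v))\geq\frac{\theta}{\omega(v)}\qquad\text{for all } v\in H.
\end{equation}

On each $v\in H$, independently, put a Poisson number of cops with mean $\theta\omega(v)/(1-\delta)$.
Let $v\in H\setminus W_r$.
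By~\eqref{eq:weights}, $S_{\tau(v)}\subseteq H\cap N(v)$, and the number $Z$ of cops on $S_{\tau(v)}$ is Poisson with
$$(1-\delta)\,\E Z\ \geq\ \frac{\theta}{\omega(v)}\ \geq\ \theta^2\ \geq\ \ln^4n.$$
By the Chernoff bound, \eqref{eq:supply} fails at $v$ with probability at most
$\exp(-\delta^2\,\E Z/2)\leq\exp(-\frac12\ln^2n)$.
By Markov's inequality, with probability at least $\delta$ the total number of cops is at most $\theta\omega(H)/(1-\delta)^2$.
Since $n\exp(-\frac12\ln^2n)<\delta$, some outcome meets this bound and satisfies~\eqref{eq:supply} on all of $H\setminus W_r$.
Take such an outcome, and add $\lceil\theta_1^2\rceil$ cops on one vertex of $W_r$.
As $W_r$ is a clique on which $\theta/\omega(v)\leq\theta_1^2$, we now have~\eqref{eq:supply} on all of $H$.
The number of cops is at most
$$\frac{n}{(1-\delta)^2\ln(\theta_1/\theta_0)}+\lceil\theta_1^2\rceil=(2+o(1))\frac{n}{\ln n}.$$

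Every $v\in H$ satisfies (i). Let $v\notin H$, so that $\ell_{\tau(v)}<\theta\leq\ell_r$.
Let $t$ be the first node with $\ell_t<\theta$ on the path from $r$ to $\tau(v)$, and put $S=S_t$.
Then $\omega(S)=\ell_t<\theta$ and $S\subseteq H$.
In particular $|S|\leq\theta_1\omega(S)\leq n/\ln^2n$.
List the vertices of $S$ as $x_1,x_2,\dots$ in order of nonincreasing weight.
We have $i\,\omega(x_i)\leq\omega(S)<\theta$, so by~\eqref{eq:supply} there are more than $i$ cops in $\Nb(x_i)$.
We can therefore assign distinct cops to $x_1,x_2,\dots$ greedily, and $S$ is blockable.
Finally, $v\in V_t$. By~\eqref{eq:separate}, the component of $v$ in $G-S$ avoids $W_r$, and so it has at most $n/2$ vertices.
\end{proof}

\begin{theorem}
\label{thm:chordal_upper}
Every connected chordal graph $G$ with $n$ vertices has
$$\cinf(G)\leq(2+o(1))\frac{n}{\ln n}.$$
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$. Choose $n_0\geq3$ such that for all $n>n_0$, Lemma~\ref{lem:placement} uses at most $(2+\varepsilon)n/\ln n$ cops and
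\begin{equation}
\label{eq:recursion}
\frac{n}{\ln^2n}+(2+\varepsilon)\frac{n/2}{\ln(n/2)}\leq(2+\varepsilon)\frac{n}{\ln n}.
\end{equation}
We show by induction on $n\geq2$ that $\lfloor n_0+(2+\varepsilon)n/\ln n\rfloor$ cops win.
A graph with at most $n_0$ vertices needs at most $n_0$ cops, so let $n>n_0$.

The cops start in the placement of Lemma~\ref{lem:placement}, with any spare cops standing anywhere.
Let the robber start at $v$. In case (i) she is captured at once.
In case (ii) the cops occupy $S$ in their first move, and from then on one cop stays on each vertex of $S$.
The robber is confined to a component $G'$ of $G-S$, which is a connected chordal graph with at most $n/2$ vertices.
By induction,
$$\cinf(G')\leq n_0+(2+\varepsilon)\frac{n/2}{\ln(n/2)},$$
so by~\eqref{eq:recursion} at least $\cinf(G')$ cops are free to move.
They walk to the starting position of a winning strategy for $G'$, and then follow that strategy.
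\end{proof}

Together with Mehrabian's examples, Theorem~\ref{thm:chordal_upper} determines the order of magnitude.
His construction uses about $3k\log_2k$ vertices to force $k$ cops.
We keep his idea of repeatedly sending the robber into the half that has fewer cops, but we attach the two halves asymmetrically, which saves a factor of three.

\begin{definition}[hideout, exit]
Let $X$ be a nonempty clique.
To \emph{attach a $1$-hideout} to $X$, add one new vertex and join it to all of $X$.
To \emph{attach a $k$-hideout} to $X$, where $k\geq2$, add a clique $Y$ of $k$ new vertices and join each of them to all of $X$;
then attach a $\lfloor k/2\rfloor$-hideout to $X$ and a $\lceil k/2\rceil$-hideout to $Y$.
The \emph{hideout} is the set of all new vertices, and it is incident with no edges other than those just described.
An \emph{exit} is a vertex of the hideout that is adjacent to all of $X$.
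\end{definition}

Since $\lceil\log_2\lceil k/2\rceil\rceil=\lceil\log_2k\rceil-1$ for $k\geq2$, induction shows that a $k$-hideout has at most $k(\lceil\log_2k\rceil+1)$ vertices.

\begin{lemma}
\label{lem:hideout}
Let $D$ be a $k$-hideout attached to $X$, and let $C$ be a placement with $C(X\cup D)<k$.
Then there is a vertex $v\in D$ such that, after any one move of the cops, there is a cop-free path from $v$ to an exit of $D$.
\end{lemma}

\begin{proof}
If $k=1$, then the only vertex of $D$ is an exit, and no cop can reach it in one move.
Let $k\geq2$ and write $D=Y\cup D_1\cup D_2$, where $D_1$ is the hideout attached to $X$ and $D_2$ is the one attached to $Y$.
Then $C(X\cup D_1)<\lfloor k/2\rfloor$ or $C(Y\cup D_2)<\lceil k/2\rceil$.
In the first case we apply induction to $D_1$, whose exits are exits of $D$.
In the second case we apply induction to $D_2$.
As $\Nb(Y)\subseteq X\cup D$, some vertex of $Y$ is free of cops after the move.
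This vertex is an exit of $D$, and it is adjacent to every exit of $D_2$.
\end{proof}

\begin{theorem}
\label{thm:chordal_lower}
For every $n$ there is a connected chordal graph $G$ with $n$ vertices and
$$\cinf(G)\geq\left\lfloor\frac{n}{\log_2n+3}\right\rfloor.$$
\end{theorem}

\begin{proof}
Let $k$ be the right-hand side, which we may assume is positive.
A $k$-hideout has at most $k(\log_2n+2)\leq n-k$ vertices, so we can form an $n$-vertex graph $G$ by attaching one to a clique $X$ with $|X|\geq k$.
If the vertices are added one at a time, then the earlier neighbours of each vertex form a clique. Hence $G$ is chordal.

Suppose that there are fewer than $k$ cops. For each placement $C$, fix a vertex $v(C)$ as in Lemma~\ref{lem:hideout}.
The robber's strategy is to stand on $v(C)$ for the current placement $C$.
When the cops move from $C$ to $C'$, some $x\in X$ is unoccupied.
By the lemma there is a cop-free path from $v(C)$ to $x$; in particular she has not been captured.
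By the lemma for $C'$, with all cops staying still, there is also a cop-free path from $v(C')$ to $x$.
So she can move to $v(C')$.
\end{proof}

\section{Products of Complete Graphs and Hypercubes}
\label{sec:hypercube}

In this section $k,m\geq2$, and $G$ is the Cartesian product of $m$ copies of $K_k$.
Thus $V=\{1,\dots,k\}^m$, two vertices are adjacent if they differ in exactly one coordinate, and every vertex has degree $d=m(k-1)$.
For $k=2$ this is the hypercube $\mathcal H_m$. All implied constants are absolute.

\begin{definition}[trap]
Given a placement $C$, a \emph{trap} is a set $R\subseteq V$ such that $|R|\leq n/2$ and $\partial R$ is blockable from $C$.
\end{definition}

As in the expansion arguments of~\cite{FKL,expander}, the robber will keep to the largest component of the cop-free part of the graph.
For this she needs a vertex that no cop can reach in one move and that lies in no trap.
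Kinnersley and Townsend~\cite{KT} guide their robber by a potential function.
We use a different potential, the solution of a Poisson equation, and the robber goes to a point where it is smallest.
This device is related to the maximal ergodic theorem and to the divisible sandpile of Levine and Peres~\cite{sandpile}.

Let $L$ be the Laplacian of $G$, the symmetric operator given by
$$Lf(u)=d\,f(u)-f(N(u)).$$
Let $(X_t)_{t\geq0}$ be the random walk in which each coordinate, independently at rate $1$, is resampled uniformly from $\{1,\dots,k\}$.
It jumps to each neighbour of its current position at rate $1/k$.
If $X_0=y$, then the law $\mu_{y,t}$ of $X_t$ is a product measure. Put
$$\kappa=m^{1/10},\qquad\beta=1-\kappa^{-2},$$
and let $\zeta$ be an exponential time of rate $\kappa/k$, independent of the walk.
For $R\subseteq V$, let $q_R(y)$ be the probability that the walk from $y$ stays in $R$ throughout $[0,\zeta]$.
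Conditioning on whether $\zeta$ comes before the first jump gives $(d+\kappa)q_R(y)=\kappa+q_R(N(y))$ for $y\in R$. That is,
\begin{equation}
\label{eq:q}
(L+\kappa)q_R=\kappa\ \text{ on } R,\qquad q_R=0\ \text{ outside } R.
\end{equation}

We will use the following property of $G$. For every edge $wz$ there is a bijection
\begin{equation}
\label{eq:parallel}
\psi_{wz}:N(w)\setminus\{z\}\to N(z)\setminus\{w\}\qquad\text{with }\psi_{wz}(a)\in\Nb(a)\text{ for all } a.
\end{equation}
Indeed, suppose that $w$ and $z$ differ in coordinate $j$.
If $a$ also differs from $w$ in coordinate $j$, let $\psi_{wz}(a)=a$. Otherwise obtain $\psi_{wz}(a)$ from $a$ by changing its $j$-th coordinate to $z_j$.

The first lemma is the source of the sharp constant.
It says that if the cops can block $\partial R$, and the walk leaves $R$ quickly, then on a weighted average each vertex of $\Nb(R)$ is dominated at least $1-o(1)$ times.

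\begin{lemma}
\label{lem:key}
Let $\partial R$ be blockable from $C$, and let $g(u)=C(\Nb(u))$.
If $\nu:V\to[0,\infty)$ satisfies $L\nu\geq0$ on $\Nb(R)$, then
$$\sum_{u\in V}g(u)\nu(u)\ \geq\ \nu(\partial R)+\beta\sum_{y\in R}\bigl(1-q_R(y)\bigr)\nu(y).$$
\end{lemma}

\begin{proof}
Define functions $h_0,h_1,\dots$, all vanishing outside $R$, by $h_0=0$ and
$$h_{i+1}(w)=\frac{\beta\nu(w)+h_i(N(w))}{d+\kappa}\qquad\text{for } w\in R.$$
By induction $0\leq h_i\leq h_{i+1}$. We claim that for every $i$,
\begin{itemize}
\item[(a)] $h_i(w)\leq\nu(w)/\kappa$ for all $w\in V$, and
\item[(b)] $h_i(w)\leq\nu(z)$ for all $w\in V$ and $z\in\Nb(w)$.
\end{itemize}
Both are clear if $i=0$ or $w\notin R$. Assume that they hold for $i$, and let $w\in R$.
Then $h_i(N(w))\leq\nu(N(w))/\kappa\leq d\,\nu(w)/\kappa$, which gives (a) for $i+1$.
Now let $z\in\Nb(w)$. If $\nu(z)\geq\nu(w)/\kappa$, then (b) for $i+1$ follows from (a).
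Otherwise $z\neq w$, and $h_i(z)\leq\nu(z)/\kappa\leq\nu(w)/\kappa^2$.
Using $L\nu(z)\geq0$, then~\eqref{eq:parallel} and (b) for $i$, we get
\begin{align*}
d\,\nu(z)&\geq\nu(w)+\sum_{a\in N(w)\setminus\{z\}}\nu(\psi_{wz}(a))\\
&\geq\nu(w)+h_i(N(w))-h_i(z)\\
&\geq\beta\nu(w)+h_i(N(w))\ =\ (d+\kappa)h_{i+1}(w).
\end{align*}
This proves the claim.

Hence the $h_i$ converge to a function $h$ that satisfies (b), vanishes outside $R$, and has $(L+\kappa)h=\beta\nu$ on $R$.
By~\eqref{eq:q} and the symmetry of $L$,
$$\kappa\,h(R)=\sum_{y\in V}h(y)\,(L+\kappa)q_R(y)=\sum_{y\in V}q_R(y)\,(L+\kappa)h(y)=\beta\sum_{y\in R}q_R(y)\nu(y).$$
When $Lh$ is summed over $R$, the contributions of the edges inside $R$ cancel. Therefore
\begin{equation}
\label{eq:flux}
\sum_{u\in\partial R}h(N(u))=\sum_{w\in R}Lh(w)=\beta\nu(R)-\kappa\,h(R)=\beta\sum_{y\in R}\bigl(1-q_R(y)\bigr)\nu(y).
\end{equation}

Assign distinct cops to the vertices of $\partial R$, and let the cop assigned to $u$ stand on $x_u\in\Nb(u)$. We claim that
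\begin{equation}
\label{eq:onecop}
\nu(\Nb(x_u))\geq\nu(u)+h(N(u)).
\end{equation}
If $x_u=u$, this holds because $h\leq\nu$.
Otherwise $\Nb(x_u)$ consists of the distinct vertices $u$, $x_u$, and $\psi_{ux_u}(a)$ for $a\in N(u)\setminus\{x_u\}$.
By (b) we have $\nu(x_u)\geq h(x_u)$ and $\nu(\psi_{ux_u}(a))\geq h(a)$, so~\eqref{eq:onecop} holds again.
Finally, as the assigned cops are distinct,
$$\sum_{u\in V}g(u)\nu(u)=\sum_{x\in V}C(x)\,\nu(\Nb(x))\geq\sum_{u\in\partial R}\nu(\Nb(x_u)),$$
and the lemma follows from~\eqref{eq:flux} and~\eqref{eq:onecop}.
\end{proof}

Our next aim is to show that for most vertices $y$, the probability $q_R(y)$ is small for all traps $R$ at once.
We use two inequalities of a well-known kind, and include their proofs for completeness.
The first is an isoperimetric inequality in the line of Margulis~\cite{Margulis} and Talagrand~\cite{Talagrand};
the interpolation in its proof is similar to that of Ivanisvili, van Handel, and Volberg~\cite{IHV}.

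\begin{lemma}
\label{lem:isoperimetry}
If $\mu$ is a product probability measure on $V$ with full support, then every $R\subseteq V$ satisfies
$$\mu(R)\bigl(1-\mu(R)\bigr)\leq2\sqrt m\,\mu(\partial R).$$
\end{lemma}

\begin{proof}
Let $f$ be the indicator function of $R$.
Let $U$ and $U'$ have law $\mu$, and let $\xi_1,\dots,\xi_m$ be Bernoulli variables with mean $s$, all independent.
Define $Y$ by $Y_i=U_i$ if $\xi_i=1$, and $Y_i=U'_i$ otherwise.
Put $J(s)=\E[f(U)f(Y)]$, so that $J(1)-J(0)=\mu(R)(1-\mu(R))$.
For $0<s<1$ we have $J'(s)=\sum_i\sum_{x\in R}\mu(x)D_i(x)$, where
$$D_i(x)=\E[f(Y)\mid U=x,\ \xi_i=1]-\E[f(Y)\mid U=x,\ \xi_i=0].$$

An \emph{$i$-line} is a set of $k$ vertices that agree outside coordinate $i$.
The second term of $D_i(x)$ is the $\mu$-average of the first term over the $i$-line through $x$, so $\mu D_i$ sums to zero on every $i$-line.
An $i$-line that meets $R$ is contained in $R\cup\partial R$, so on such a line the sum of $\mu D_i$ over $R$ is minus its sum over $\partial R$. Hence
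$$J'(s)\leq\sum_{x\in\partial R}\mu(x)\sum_{i=1}^m|D_i(x)|.$$
Given $U=x$, the variables $(\xi_i-s)/\sqrt{s(1-s)}$ are orthonormal, and their inner products with $f(Y)-\frac12$ are $\sqrt{s(1-s)}\,D_i(x)$.
Bessel's inequality gives $s(1-s)\sum_iD_i(x)^2\leq\frac14$.
By the Cauchy--Schwarz inequality,
$$J(1)-J(0)\leq\mu(\partial R)\int_0^1\frac{\sqrt m}{2\sqrt{s(1-s)}}\,ds=\frac\pi2\sqrt m\,\mu(\partial R),$$
which proves the lemma.
\end{proof}

The second is a maximal inequality. Deducing such inequalities from martingale theory goes back to Rota~\cite{Rota}.

\begin{lemma}
\label{lem:maximal}
Let $B\geq1$, and let $f:V\to[0,B]$ have $\av(f)\leq1/B$.
Then the function $M(y)=\sup_{t>0}\sum_x\mu_{y,t}(x)f(x)$ has $\av(M)\leq(1+2\ln B)/B$.
\end{lemma}

\begin{proof}
For a permutation $\sigma$ of the coordinates and $0\leq j\leq m$, let $f_{\sigma,j}(y)$ be the average of $f$ over the vertices that agree with $y$ outside $\{\sigma(1),\dots,\sigma(j)\}$.
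Let $M_\sigma=\max_jf_{\sigma,j}$.
The set of coordinates resampled by time $t$ has the same law as $\{\sigma(1),\dots,\sigma(j)\}$, where $\sigma$ is uniform and $j$ is an independent binomial variable.
Hence $M\leq\E_\sigma M_\sigma$.

Fix $\sigma$ and choose $y$ uniformly. Then $f_{\sigma,m}(y),\dots,f_{\sigma,0}(y)$ is a nonnegative martingale with mean at most $1/B$.
By Doob's maximal inequality, $M_\sigma(y)\geq a$ has probability at most $1/(Ba)$.
As $M_\sigma\leq B$, we get
$$\av(M_\sigma)\leq\frac1B+\int_{1/B}^B\frac{da}{Ba}=\frac{1+2\ln B}{B}.$$
Averaging over $\sigma$ finishes the proof.
\end{proof}

\begin{lemma}
\label{lem:escape}
For every placement $C$ of at most $n/(d+1)$ cops, there is a function $b:V\to[0,\infty)$ such that
$\av(b)=O(m^{-1/5}\ln m)$ and $q_R\leq b$ for every trap $R$.
\end{lemma}

\begin{proof}
Let $R$ be a trap. For every $y\in V$ and $t_0>0$,
\begin{equation}
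\label{eq:split}
q_R(y)\leq\Pr(\zeta<t_0)+\mu_{y,t_0}(R)\leq\frac{\kappa t_0}{k}+\mu_{y,t_0}(R).
\end{equation}

First, let $k>m$, and take $t_0=2\ln m$.
With probability at least $1-1/m$ every coordinate has been resampled by time $t_0$, so $\mu_{y,t_0}(R)\leq|R|/n+1/m$.
Since $|R|\leq n/2$ and $|\partial R|\leq n/(d+1)$, Lemma~\ref{lem:isoperimetry} for the uniform measure gives $|R|/n\leq4\sqrt m/(d+1)\leq4/\sqrt m$.
So the right-hand side of~\eqref{eq:split} is $O(m^{-1/2})$, and we can take $b$ to be a constant function.

Second, let $k\leq m$, and take $t_0=m^{-3/10}$.
Let $M$ be given by Lemma~\ref{lem:maximal} with $B=d+1$ and $f=\min\{C,d+1\}$.
Among the cops assigned to the vertices of $\partial R$, at most $f(x)$ stand on any one vertex $x$.
For $t\geq t_0$, each coordinate of $X_t$ takes each value with probability at least $(1-e^{-t})/k\geq t_0/(2k)$.
Thus the values of $\mu_{y,t}$ at adjacent vertices differ by a factor of at most $2k/t_0$, and so $\mu_{y,t}(\partial R)\leq2kM(y)/t_0$.
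Put $a(y)=4k\sqrt m\,M(y)/t_0$, which does not depend on $R$. By Lemma~\ref{lem:isoperimetry},
$$\mu_{y,t}(R)\bigl(1-\mu_{y,t}(R)\bigr)\leq a(y)\qquad\text{for all } t\geq t_0.$$

If $\mu_{y,t_0}(R)\leq\frac12$, this gives $\mu_{y,t_0}(R)\leq2a(y)$.
Otherwise, since $\mu_{y,t}(R)$ is continuous in $t$ and tends to $|R|/n\leq\frac12$, it comes arbitrarily close to $\frac12$ for $t\geq t_0$, and so $a(y)\geq\frac14$.
In both cases $\mu_{y,t_0}(R)\leq4a(y)$.
By~\eqref{eq:split} we can take $b=m^{-1/5}+4a$.
Finally, $k/(d+1)\leq2/m$ and $d+1\leq m^2$, so Lemma~\ref{lem:maximal} gives
$$\av(a)\leq\frac{8(1+4\ln m)}{t_0\sqrt m}=O(m^{-1/5}\ln m),$$
as required.
\end{proof}

\begin{theorem}
\label{thm:products}
There is an absolute constant $K$ such that for all $k,m\geq2$, the Cartesian product $G$ of $m$ copies of $K_k$ satisfies
$$\cinf(G)\geq\left(1-\frac{K\ln m}{m^{1/5}}\right)\frac{k^m}{m(k-1)+1}.$$
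\end{theorem}

\begin{proof}
Suppose that the number of cops is at most the right-hand side, and let $C$ be any placement.
Let $g(u)=C(\Nb(u))$, let $b$ be given by Lemma~\ref{lem:escape}, and put $\rho=g+b$.
We have $\av(g)=(d+1)\av(C)\leq1-Km^{-1/5}\ln m$. So if $K$ is large enough, then
$$\av(\rho)<1-m^{-1/5}=\beta.$$
As $G$ is connected, the image of $L$ consists of all functions with average zero. Hence there is a function $\varphi$ with
$$L\varphi=\rho-\av(\rho),\qquad\min\varphi=0.$$
Let $v=v(C)$ be a vertex with $\varphi(v)=0$.
Then $L\varphi(v)\leq0$, so $g(v)\leq\rho(v)\leq\av(\rho)<1$. Thus there is no cop in $\Nb(v)$.

We claim that $v$ lies in no trap. Suppose that $R$ is a trap containing $v$, and let $A=\Nb(R)$.
Then $|A|\leq n/2+n/(d+1)<n$.
Let $\nu(u)$ be $1/d$ times the expected number of visits to $u$ made by the discrete-time simple random walk from $v$ before it first leaves $A$.
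This is finite since $A\neq V$.
We have $\nu\geq0$, $\nu(v)>0$, and $\nu=0$ outside $A$.
Moreover $L\nu(v)=1$, $L\nu=0$ on $A\setminus\{v\}$, and $L\nu\leq0$ outside $A$.
Since $\varphi\geq0$ and $\varphi(v)=0$, it follows that
$$\sum_{u\in V}\bigl(\rho(u)-\av(\rho)\bigr)\nu(u)=\sum_{u\in V}\nu(u)\,L\varphi(u)=\sum_{u\in V}\varphi(u)\,L\nu(u)\leq0.$$
Therefore $\sum_u\rho(u)\nu(u)<\beta\nu(A)$.
On the other hand, Lemma~\ref{lem:key} and the inequality $q_R\leq b$ give
$$\sum_{u\in V}\rho(u)\nu(u)\geq\nu(\partial R)+\sum_{y\in R}\bigl(\beta-\beta q_R(y)+b(y)\bigr)\nu(y)\geq\beta\nu(A).$$
This contradiction proves the claim.

The robber's strategy is to stand on $v(C)$ for the current placement $C$.
Let the cops move from $C$ to $C'$, and let $S$ be the set of vertices that they now occupy.
Since there was no cop in $\Nb(v(C))$, she has not been captured.
Let $R$ be the vertex set of her component in $G-S$.
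Then $\partial R\subseteq S$, so $\partial R$ is blockable from $C$, and the claim gives $|R|>n/2$.
The same argument for $C'$, with all cops staying still, shows that the component of $v(C')$ in $G-S$ has more than $n/2$ vertices.
The two components coincide, so she can move to $v(C')$.
\end{proof}

\begin{corollary}
\label{cor:hypercube}
Let $k$ be a fixed prime power, and let $G$ be the Cartesian product of $m$ copies of $K_k$. Then, as $m\to\infty$,
$$\cinf(G)=(1+o(1))\frac{k^m}{(k-1)m}.$$
In particular, $\cinf(\mathcal H_m)=(1+o(1))\,2^m/m$.
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{thm:products}.
Kabatiansky and Panchenko~\cite{KP} proved that for every fixed prime power $k$, the space $\{1,\dots,k\}^m$ can be covered by $(1+o(1))k^m/(m(k-1)+1)$ Hamming balls of radius one.
Cops who start at the centres of these balls capture the robber in their first move.
\end{proof}

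\section{Open Problems}
\label{sec:open}

Our results leave the following questions unanswered.

\begin{enumerate}
\item
Is the largest cop number of a connected $n$-vertex chordal graph equal to $(\alpha+o(1))n/\ln n$ for some constant $\alpha$?
If so, Theorems~\ref{thm:chordal_upper} and~\ref{thm:chordal_lower} give $\ln2\leq\alpha\leq2$, but they do not determine $\alpha$.

\item
Fix $j\geq4$. Does every connected graph with no induced cycle of length greater than $j$ have $\cinf(G)=O(n/\log n)$?

\item
Corollary~\ref{cor:hypercube} gives $\cinf(\mathcal H_m)$ asymptotically, not exactly.
When $m+1$ is a power of two, the Hamming code shows that $\cinf(\mathcal H_m)\leq2^m/(m+1)$.
Does equality hold for all such $m$?
\end{enumerate}

\end{document}
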